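\documentclass{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\KK{\mathbb{K}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\U{\mathfrak U}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\Sw{\mathcal S}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Str{Str}
\DeclareMathOperator\Pf{Pf}

\begin{document}
\title{Fourier Analysis on Lie Supergroups\\ and Bell's Determinant}
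\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Fourier transform of Alldridge, Hilgert and Laubinger from purely odd Heisenberg--Clifford supergroups to all Lie supergroups. We show that irreducible representations separate the test functions supported near the identity if and only if the determinant of the odd bracket is non-zero. The proof includes the converse of Bell's primeness criterion. We also obtain a Paley--Wiener theorem, a Plancherel formula, and an explicit inversion formula for nilpotent supergroups.
\end{abstract}

\section{Introduction}

A test function on a Lie group is determined by its images in the irreducible representations. On a Lie supergroup this can fail, as the additive supergroup $\RR^{0|1}$ shows. Alldridge, Hilgert and Laubinger~\cite{AHL} proved that it holds for the Heisenberg--Clifford supergroups of dimension $(1,n)$ with positive definite bracket, provided non-unitary representations are admitted. For these supergroups they described the Fourier images of the Schwartz space and of the test functions, and they expected their approach to extend to arbitrary Lie supergroups. In this paper we determine how far it does.

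We first recall some related work. De Goursac and Michel~\cite{GM} proved inversion and Parseval formulas for Heisenberg supergroups of any signature whose odd dimension is even. Decompositions with odd parameters were obtained for particular supergroups by Alldridge, Hilgert and Wurzbacher~\cite{AHW} and by Tuynman~\cite{Tu}; we use no odd parameters. The convolution algebra of a general Lie supergroup is due to Alldridge~\cite{All}. In the nilpotent case, the orbit method is known to describe the unitary dual~\cite{Sa} and the primitive ideals~\cite{BM,He}. We know of no earlier inversion formula for general nilpotent supergroups.

We now describe the results. Let $G=(G_0,\g)$ be a Lie supergroup and $\xi_1,\dots,\xi_n$ a basis of $\g_1$. \emph{Bell's determinant} is the polynomial
\[
D(\lambda)=\det\big(\lambda([\xi_i,\xi_j])\big),\qquad \lambda\in\g_0^*.
\]
Sections~\ref{sct:Prelim} and~\ref{sct:Rep} introduce the algebra $\D$ of test functions, the evaluation $\tau$ at the identity, an element $T$ of the enveloping algebra $\U$, and the representations $\pi^\sigma$ induced from representations $\sigma$ of $G_0$. In Section~\ref{sct:FT} we study the transform $\widehat f(\sigma)=\pi^\sigma(f)$.

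\begin{thm}\label{thm:1}
For every Lie supergroup, $f\mapsto\widehat f$ is injective and multiplicative, and it intertwines the left regular representation with $\pi^\sigma$. It maps the test functions supported in a compact set $K$ isomorphically onto the $2^n\times2^n$ matrices over the Fourier image of $C_K^\infty(G_0)$ which satisfy the relation~\eqref{eq:PW}. The same holds for distributions supported in $K$ and, if $G$ is nilpotent and simply connected, for Schwartz functions.
\end{thm}

The proof is a short reduction to $G_0$. Together with the Banach algebra of Definition~\ref{def:Banach}, it recovers the five theorems in the introduction of~\cite{AHL}. The harder question is whether the $\pi^\sigma$ can be replaced by irreducible representations. Our first answer is a Plancherel formula.

\begin{thm}\label{thm:2}
Let $G_0$ be unimodular and of type I, with Plancherel measure $\nu$. Then
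\[
\tau(Tf)=\int_{\widehat{G_0}}\ \sum_{\pi}\tr\pi(f)\,\mathrm d\nu(\sigma)\qquad(f\in\D),
\]
where $\pi$ runs through the irreducible subquotients of a maximal chain of subrepresentations of $\pi^\sigma$.
\end{thm}

Section~\ref{sct:Bell} contains the main theorem, which needs no hypothesis on $G$.

\begin{thm}\label{thm:3}
For every Lie supergroup the following are equivalent.
\begin{enumerate}[a)]
\item The polynomial $D$ is non-zero.
\item The algebra $\U$ is prime.
\item The algebra $\U$ is semiprime.
\item The irreducible representations separate the test functions supported in some neighbourhood of the identity.
\end{enumerate}
\end{thm}

The implication a)$\Rightarrow$b) is Bell's criterion~\cite{Bell}. As far as we know, its converse was open in general; see~\cite{KK,WPW} for related results. For instance, $D=0$ for the Cartan type algebra $W(n)$ with $n\geq5$ odd~\cite{WPW}, so its enveloping algebra is not semiprime. The restriction on supports in d) cannot be dropped in general (Example~\ref{ex:circle}). In Section~\ref{sct:Nil} we remove it for nilpotent supergroups.

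\begin{thm}\label{thm:4}
Let $G$ be nilpotent and simply connected. The irreducible representations separate the Schwartz functions if and only if $D\neq0$. In that case
\[
\tau(f)=\frac1{(2\pi)^{k+r}}\int_\RR\cdots\int_\RR\Str\pi_\lambda(f)\,\frac{|\Pf(\lambda)|}{\sqrt{i^nD(\lambda)}}\,\mathrm d\lambda_r\cdots\mathrm d\lambda_1 .
\]
Here $\lambda\in\RR^r$ parametrizes the generic coadjoint orbits of $G_0$, which have dimension $2k$, the representations $\pi_\lambda$ are irreducible, and $\Pf$ is the usual Pfaffian.
\end{thm}

Theorem~\ref{thm:Range} describes the range of this transform. Outside the nilpotent case our explicit formulas are less complete: Theorem~\ref{thm:2} recovers $Tf$ rather than $f$, and Theorem~\ref{thm:3} provides no formula.

\section{Preliminaries}\label{sct:Prelim}

Throughout, $G_0$ is second countable and $\dim\g=(m,n)$. Let $\U$ and $\U_0$ be the complexified enveloping algebras of $\g$ and $\g_0$. Both are Noetherian, and $\U_0$ is an Ore domain. Let $\omega$ be the symmetrization map. For $I=\{i_1<\dots<i_k\}\subset\underline n=\{1,\dots,n\}$ put $e_I=\omega(\xi_{i_1}\wedge\dots\wedge\xi_{i_k})$. The $e_I$ form a basis of $\U$ as a left and as a right $\U_0$-module. Comparing ranks gives the following fact:
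\begin{equation}\label{eq:torsion}
\text{if $u$ is not a zero divisor, then $\U/\U u$ and $\U/u\U$ are torsion over $\U_0$.}
\end{equation}
For $x\in\g_0$ and $j=0,1$, let $\chi_j(x)$ be the trace of $\ad x$ on $\g_j$. A character $\psi$ of $\g_0$ defines an automorphism $\theta_\psi\colon x\mapsto x+\psi(x)$ of $\U_0$.

\subsection*{The Convolution Algebra}

Let $\E_0$ be the algebra of compactly supported distributions on $G_0$. Convolution is written as juxtaposition, and pointwise multiplication with a dot. The algebra $\E_0$ contains $\U_0$, the points of $G_0$, and, after fixing a left Haar measure, the ideal $\D_0=C_c^\infty(G_0)$. Following~\cite{All}, the compactly supported distributions and the test functions (smooth Berezin densities) on $G$ are
\[
\E=\U\otimes_{\U_0}\E_0=\bigoplus_Ie_I\E_0,\qquad \D=\bigoplus_Ie_I\D_0=\bigoplus_I\D_0e_I .
\]
We write $f=\sum e_If_I$. If $(a_{IJ}(g))$ is the matrix of $\Ad(g)$ on $\Lambda\g_1$, the product is determined by $he_J=\sum_Ie_I(a_{IJ}\cdot h)$ for $h\in\E_0$.

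\begin{definition}\label{def:Banach}
Define a matrix $M(f)$ over $\E_0$ by $fe_J=\sum_Ie_IM_{IJ}(f)$. Then $M$ is an algebra homomorphism, and the first column of $M(f)$ is $(f_I)$. Hence
\[
\|f\|=\sum_{I,J}\|M_{IJ}(f)\|_{L^1}
\]
is a submultiplicative norm on $\D$. We denote the completion by $\mathcal B$.
\end{definition}

We shall use the Dixmier--Malliavin theorem~\cite{DM}: $\D_0$ is spanned by products, and the smooth vectors of a continuous Banach representation $X$ of $G_0$ form the space $\D_0X$.

\subsection*{The Trace}

Put $E(f)=f_{\underline n}$ for $f\in\E$, and $\tau(f)=E(f)(1)$ for $f\in\D$. The map $E$ is the Frobenius form of the extension $\U\supset\U_0$; see~\cite{BF,Go}. It is right $\E_0$-linear, and $E(cu)=\theta_{\chi_1}(c)E(u)$ for $c\in\U_0$. Moreover,
\begin{equation}\label{eq:tri}
E(e_Le_J)=\pm\delta_{L^c,J}\qquad\text{if }|L|+|J|\leq n.
\end{equation}

\begin{lemma}\label{lem:tau}
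Let $f\in\D$.
\begin{enumerate}[a)]
\item We have $\tau(e_If)=(-1)^{(n-1)|I|}\tau(fe_I)$.
\item If $\tau(fg^{-1}e_J)=0$ for all $J$ and all $g$ in the support of $f$, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) It suffices to move a single $\xi\in\g_1$ past $f=e_Jh$. By~\eqref{eq:tri} and parity, $E(\xi e_J)$ and $E(e_J\xi)$ vanish unless $|J|=n-1$. In that case they are scalars which differ by the factor $(-1)^{n-1}$. Since $a_{IL}(1)=\delta_{IL}$, we have $\tau(e_Jh\xi)=E(e_J\xi)h(1)$, and the claim follows.

b) If $f\neq0$, choose $I$ of maximal size with $f_I\neq0$, and $g$ with $f_I(g)\neq0$. By a) and~\eqref{eq:tri}, $\tau(fg^{-1}e_{I^c})=\pm(f_Ig^{-1})(1)\neq0$.
\end{proof}

\begin{lemma}\label{lem:ghost}
Let $b$ be a matrix over $\U_0$ with $b_{IJ}=0$ for $|I|\neq|J|$. Suppose that for some non-zero $b_0\in\U_0$, the entries of $b-b_0\cdot1$ have lower order than $b_0$. Then there is $T_b\in\U$ such that
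\[
\big(\Tr bM(f)\big)(1)=\tau(T_bf)\qquad(f\in\D).
\]
If $D\neq0$, then $\U T_b\cap\U_0\neq0$.
\end{lemma}
\begin{proof}
Filter $\U$ by giving $\g_1$ degree one and $\g_0$ degree two. The associated graded algebra is the Clifford algebra of the matrix $([\xi_i,\xi_j])$ over $S(\g_0)$, and $E$ lowers degrees by $n$. By~\eqref{eq:tri}, the equations $E(u_Ie_J)=b_{IJ}$ form a triangular system. Solving it in order of increasing $|J|$ gives $u_I\in\U$ of degree at most $\deg b_0+n-|I|$. We have $\Tr bM(f)=\sum_IE(u_Ife_I)$, so by Lemma~\ref{lem:tau} we may take
\[
T_b=\sum_I(-1)^{(n-1)|I|}e_Iu_I .
\]

Denote symbols by bars and pass to the fraction field of $S(\g_0)$. The elements $\bar u_I/\bar b_0$ form the basis dual to $(\bar e_I)$ for the form $\bar E(uv)$. Hence $\bar T_b$ may be computed from any homogeneous basis and its dual. Choose orthogonal generators $\eta_i$ with $\gamma:=\eta_1\cdots\eta_n=\bar e_{\underline n}$. The element dual to $\eta_I$ is $\eta^I=\pm\eta_{I^c}$, with $\eta^I\eta_I=\gamma$ and $\eta_I\eta^I=(-1)^{(n-1)|I|}\gamma$. Thus $\bar T_b=2^n\bar b_0\gamma$, and $\gamma^2=\pm2^{-n}D$. If $D\neq0$, then $T_b$ is not a zero divisor, and~\eqref{eq:torsion} applies.
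\end{proof}

We write $T=T_1$. If $\chi_1=0$, this is the ghost element of Gorelik~\cite{Go}. For the supergroups of~\cite{AHL} it is $2^n$ times the chirality operator.

\subsection*{Semi-invariants}

The next lemma serves to treat non-unimodular groups. It is a form of a result of Dixmier, Duflo and Vergne~\cite{DDV}, and we include a proof.

\begin{lemma}\label{lem:PQ}
There are non-zero commuting elements $P,Q\in\U_0$ and a character $\psi$ of $\g_0$ such that $\theta_{\chi_0}(P)=P$ and
\[
[x,P]=\psi(x)P,\qquad[x,Q]=(\psi-\chi_0)(x)Q\qquad(x\in\g_0).
\]
\end{lemma}
\begin{proof}
We work over $\CC$. Let $\Pi$ be the Poisson bivector on $\g_0^*$, of generic rank $2k$, and let $\mathfrak a$ be the algebraic hull of $\ad\g_0$. Choose $Y_1,\dots,Y_s\in\mathfrak a$ whose vector fields form, at a generic point, a basis of the tangent space of the $\mathfrak a$-orbit modulo that of the $\g_0$-orbit. Since $[\mathfrak a,\mathfrak a]\subset\ad\g_0$ by Chevalley's theorem, $W=\Pi^k\wedge Y_1\wedge\dots\wedge Y_s$ is $\g_0$-invariant. By Rosenlicht's theorem there are $l=m-2k-s$ independent $\mathfrak a$-invariant rational functions $F_j$. For a basis $(x_j)$ of $\g_0$ we therefore have
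\[
\iota_W(\mathrm dx_1\wedge\dots\wedge\mathrm dx_m)=\frac pq\,\mathrm dF_1\wedge\dots\wedge\mathrm dF_l
\]
with non-zero coprime polynomials $p,q$. The function $p/q$ has weight $\chi_0$. By coprimality, $p$ and $q$ are semi-invariants, of weights $\psi$ and $\psi'=\psi-\chi_0$, say.

The Poisson bracket satisfies $\{q,p\}=p\,\partial_\psi q=-q\,\partial_{\psi'}p$. Coprimality and degrees force $\partial_\psi q=\partial_{\psi'}p=0$. Also $\partial_\psi p=0$, because $\{p,p\}=0$. Put $P=\omega(p)$ and $Q=\omega(q)$. Then $\theta_{\chi_0}(P)=P$ and $QP=P\theta_\psi(Q)=PQ$.
\end{proof}

\section{Representations}\label{sct:Rep}

\begin{definition}
A \emph{representation} $\pi$ of $G$ is a graded Fr\'echet space with a smooth action of $G_0$ by even operators and a continuous, $G_0$-equivariant action of $\g$ extending the derived action of $\g_0$. It is \emph{irreducible} if it is non-zero and has no non-trivial closed graded invariant subspace. The algebra $\E$ acts by $\pi(f)=\sum\pi(e_I)\pi(f_I)$.
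\end{definition}

Let $\sigma$ be a continuous representation of $G_0$ on a Hilbert space $H_\sigma$. We denote by $\pi^\sigma$ the representation of $G$ on $\U\otimes_{\U_0}H_\sigma^\infty=\bigoplus e_I\otimes H_\sigma^\infty$. Then $\pi^\sigma(f)$ is the matrix $\sigma(M(f))$. For $f\in\D$ it extends to a bounded operator on $\Lambda\g_1\otimes H_\sigma$. The map
\[
\mu_\sigma\colon u\otimes(\xi\otimes w)\longmapsto u\xi\otimes w
\]
intertwines $\pi^{\g_1\otimes\sigma}$ with $\pi^\sigma$.

\begin{lemma}\label{lem:Banach}
Let $X\neq0$ be a graded Banach space on which $\D$ acts by bounded operators, compatibly with the grading. Assume that the action of $\D_0$ is integrated from a continuous representation of $G_0$, and that $X$ has no non-trivial closed graded submodule. Then $X^\infty$ is an irreducible representation of $G$ which induces the given action of $\D$.
\end{lemma}
\begin{proof}
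We have $X^\infty=\D_0X=\D X$. For $u\in\U$ put $u\sum f_ix_i=\sum(uf_i)x_i$. Then $h(uv)=(hu)v$ for $h\in\D_0$ and $v\in X^\infty$. Since $\D_0$ contains an approximate identity, the operator $u$ is well defined and has closed graph. So it is continuous on $X^\infty$, and the remaining axioms follow from the relations in $\E$. A non-zero closed graded invariant subspace $W\subset X^\infty$ is a $\D$-module, hence dense in $X$. Therefore $\D_0W\subset W$ is dense in $\D_0X=X^\infty$.
\end{proof}

\section{The Fourier Transform}\label{sct:FT}

Let $\Sigma$ be a family of Hilbert representations of $G_0$ which separates $\E_0$, such as the unitary dual. The \emph{Fourier transform} of $f$ is the family $\widehat f(\sigma)=\pi^\sigma(f)$, where $\sigma$ runs through $\Sigma$ and $\g_1\otimes\Sigma$.

Let $\mathcal V$ be $C_K^\infty(G_0)$ or the space of distributions supported in $K$. If $G$ is nilpotent and simply connected, and $\Sigma$ is the unitary dual, we also allow $\mathcal V=\Sw(G_0)$. Let $\widehat{\mathcal V}$ be the space of families $(\sigma(h))$ with $h\in\mathcal V$, topologized through $\mathcal V$. The relation referred to in Theorem~\ref{thm:1} is
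\begin{equation}\label{eq:PW}
A(\sigma)\,\mu_\sigma=\mu_\sigma\,A(\g_1\otimes\sigma)\qquad(\sigma\in\Sigma).
\end{equation}
It is an intertwining condition of the kind used by Delorme~\cite{De} for reductive groups.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Multiplicativity and the identity $\widehat{ugf}(\sigma)=\pi^\sigma(ug)\widehat f(\sigma)$ hold because $\pi^\sigma$ is a representation. The space $\mathcal V$ is stable under $\U_0$ and under multiplication by the $a_{IJ}$. So for $f\in\bigoplus e_I\mathcal V$, the entries of $M(f)$ lie in $\mathcal V$ and depend continuously on $f$. Since $f$ is the first column of $M(f)$, the transform is a topological embedding. Its values satisfy~\eqref{eq:PW}.

Conversely, let $X$ be a matrix over $\mathcal V$ whose transform satisfies~\eqref{eq:PW}. Put $f=\sum e_IX_{I\emptyset}$ and $Y=X-M(f)$. The first column of $Y$ vanishes. Suppose that all columns with $|J|\leq j$ vanish. Then~\eqref{eq:PW} gives $\sigma(Y)(e_J\xi\otimes w)=0$ for $|J|\leq j$, $\xi\in\g_1$ and $\sigma\in\Sigma$. These elements $e_J\xi$, together with $1$, generate $\sum_{|L|\leq j+1}e_L\U_0$ over $\U_0$. Hence the columns with $|L|=j+1$ vanish as well. By induction, $Y=0$.
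\end{proof}

\begin{example}
If $G_0=\RR^m$, $K$ is convex and $\Sigma$ consists of all complex characters, then $\widehat{\mathcal V}$ is the classical Paley--Wiener space of entire functions.

For the supergroups of~\cite{AHL}, $\pi^\zeta$ is the regular representation of a Clifford algebra, and~\eqref{eq:PW} says that $A(\zeta)$ commutes with right multiplications. So the image consists of the sums $\sum A_I(\zeta)e_I$ with $A_I$ in the classical Paley--Wiener or Schwartz space. For $\zeta\neq0$ the spin module is faithful, and the $A_I$ are, up to signs and indexing, the components of~\cite{AHL}. Finally, $\|f\|$ is equivalent to $\sum_I\sum_{j\leq|I|}\|f_I^{(j)}\|_1$, so $\mathcal B$ is their Banach algebra $W^{n,1}$.
\end{example}

\subsection*{The Plancherel Formula}

For $\sigma\in\widehat{G_0}$ choose a maximal chain of closed graded $\D$-submodules of $\Lambda\g_1\otimes H_\sigma$. It is closed under intersections and closed spans. Each gap $X_+/X_-$ of the chain is a Hilbert space, and it defines an irreducible representation $\pi$ by Lemma~\ref{lem:Banach}. These are the representations in Theorem~\ref{thm:2}.

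\begin{proof}[Proof of Theorem~\ref{thm:2}]
Every $h\in\D_0$ is a sum of products. By the classical Plancherel theorem, $\sigma(h)$ is therefore of trace class for almost all $\sigma$, and $h(1)=\int\tr\sigma(h)\,\mathrm d\nu$. Lemma~\ref{lem:ghost} now gives $\tau(Tf)=\int\tr\widehat f(\sigma)\,\mathrm d\nu$.

Suppose that $\widehat f(\sigma)$ is of trace class. By Ringrose's theorem~\cite{Ri}, our chain refines to a maximal chain of closed subspaces which are all invariant under $\widehat f(\sigma)$. Moreover, the non-zero eigenvalues, with algebraic multiplicity, are the non-zero scalars by which $\widehat f(\sigma)$ acts on the one-dimensional gaps of the refinement. Each such gap lies in a unique gap of the original chain. Lidskii's theorem, applied to $\widehat f(\sigma)$ and to each $\pi(f)$, gives $\tr\widehat f(\sigma)=\sum_\pi\tr\pi(f)$, with absolute convergence.
\end{proof}

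\section{Bell's Determinant}\label{sct:Bell}

In this section we prove Theorem~\ref{thm:3}. The implication a)$\Rightarrow$b) is in~\cite{Bell}, and b)$\Rightarrow$c) is trivial. Let $\mathcal R\subset\D$ be the common kernel of the irreducible representations. It is a two-sided ideal of $\E$.

To see d)$\Rightarrow$c), suppose that the nilradical $\mathfrak N$ of $\U$ is non-zero. It is nilpotent, graded and $G_0$-stable. If $W$ is irreducible, the closure of $\mathfrak NW$ is invariant, and by nilpotency it is not $W$. So $\mathfrak NW=0$ and $\mathfrak N\D_0\subset\mathcal R$. But $\mathfrak N\D_0$ contains non-zero elements of arbitrarily small support.

\begin{example}\label{ex:circle}
Let $G_0$ be a circle and $\g_1=\RR\xi$, with $[\xi,\xi]$ spanning $\g_0$. Then $D\neq0$. If $h$ is the constant function, $\xi h$ generates an ideal of square zero, so $\mathcal R\neq0$.
\end{example}

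It remains to prove a)$\Rightarrow$d) and c)$\Rightarrow$a).

\subsection*{The Non-degenerate Case}

Let $G_0^\circ$ be the identity component of $G_0$, let $L$ be its left regular representation on $L^2(G_0^\circ)$, and put $\D_0^\circ=C_c^\infty(G_0^\circ)$. We use two published results.

By Dixmier~\cite{Di}, the von Neumann algebra $\M$ generated by $L$ has a faithful normal semifinite trace $\tr$. By Brown's version of Lidskii's theorem~\cite{Br}, a bounded quasinilpotent element of trace class in a semifinite von Neumann algebra has trace zero.

\begin{proposition}\label{prop:vN}
Let $P,Q$ be as in Lemma~\ref{lem:PQ}, and let $X$ be a square matrix over $P\D_0^\circ$. If $L(PX)$ is quasinilpotent, then $(Q\Tr X)(1)=0$.
\end{proposition}
\begin{proof}
Let $j$ and $\Psi$ be the characters of $G_0^\circ$ with differentials $\chi_0$ and $\psi$. For $h,k\in\D_0^\circ$ we have
\[
(hk)(1)=((j\cdot k)h)(1),\qquad kP=P(\Psi\cdot k),\qquad kQ=Q(\Psi j^{-1}\cdot k).
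\]
Also $j\cdot(Pk)=P(j\cdot k)$, since $\theta_{\chi_0}(P)=P$. Hence
\begin{equation}\label{eq:sym}
(QhPk)(1)=(P(j\cdot k)Qh)(1)=(PQ(\Psi\cdot k)h)(1)=(QkPh)(1).
\end{equation}

Put $\alpha(h)=L(Ph)$. Writing $Qh$ as a sum of products shows that $\phi\mapsto(Qh\phi)(1)$ is a sum of matrix coefficients of $L(\phi)$. So there is a unique $\beta(h)\in L^1(\M)$ with $\tr(\beta(h)L(\phi))=(Qh\phi)(1)$ for all $\phi\in\D_0^\circ$. We have $\tr\beta(h)=(Qh)(1)$ and $\beta(h\phi)=\beta(h)L(\phi)$. Applying~\eqref{eq:sym} to $h$ and $k\phi$ gives $\alpha(h)\beta(k)=\beta(h)\alpha(k)$. Replacing $h$ by $h\phi$ and using weak density, we obtain
\begin{equation}\label{eq:Mart}
\alpha(h)\,x\,\beta(k)=\beta(h)\,x\,\alpha(k)\qquad(x\in\M).
\end{equation}

We now argue as in Martindale's lemma on prime rings. Let $\mathcal I$ be the ideal of $\M$ generated algebraically by the $\alpha(h)$. Its weak closure is $z\M$ for a central projection $z$. If $\sum x_i\alpha(h_i)y_i=0$, then by~\eqref{eq:Mart} the element $\sum x_i\beta(h_i)y_i$ annihilates $\mathcal I$, and hence $z$. So there is an $\M$-bimodule map $\Phi\colon\mathcal I\to L^1(\M)$ with $\Phi(\alpha(h))=z\beta(h)$. An element $h\in P\D_0^\circ$ is a sum of terms $h_1Ph_2$, and $\beta(h_1Ph_2)=\beta(h_1)\alpha(h_2)$. Thus $\Phi(\alpha(h))=\beta(h)$ for such $h$.

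Every non-zero ideal contained in $\mathcal I$ contains a non-zero projection $e$. The element $\Phi(e)=e\Phi(e)e$ commutes with $e\M e$. After cutting $e$ by a central projection, we may therefore assume that $\Phi(e)=ce$ with $c$ in the centre of $\M$. For $y\in\mathcal I$ and $x\in\M$ we get $\Phi(y)xe=yx\Phi(e)=cyxe$. So $\Phi$ is multiplication by $c$ on the central support of $e$. By exhaustion, $z$ is a sum of orthogonal central projections $z_i$ on which $\Phi$ is multiplication by bounded central elements $c_i$.

It follows that $z_i\beta(X)=z_ic_iL(PX)$. This matrix is bounded, quasinilpotent and of trace class, so its trace is zero. Summing over $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of a)$\Rightarrow$d)]
First we show that every $f\in\mathcal R$ is quasinilpotent in $\mathcal B$. Form the crossed product of $\mathcal B$ with the parity automorphism. The group $G_0$ acts continuously on this Banach algebra by left multiplication, and it preserves closed left ideals because $\D_0$ contains a left approximate identity. Each simple module is a quotient by a closed left ideal, so it satisfies the hypotheses of Lemma~\ref{lem:Banach}. Hence $f$ annihilates every simple module. It lies in the Jacobson radical and is quasinilpotent.

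By~\eqref{eq:torsion} there is a non-zero $w\in\U_0$ with $we_J\in\U P^2$ for all $J$. Since $\U_0P=P\U_0$, we have $M(w)=P^2b'$ for a matrix $b'$ over $\U_0$. The matrix $M(w)=(a_{IJ}\cdot w)$ satisfies the hypotheses of Lemma~\ref{lem:ghost}, and hence so does $b=QPb'$.

Let $f\in\mathcal R$ be supported in $G_0^\circ$ and put $X=Pb'M(f)$. Then $L(PX)=L(M(wf))$ is quasinilpotent, so Proposition~\ref{prop:vN} gives $\tau(T_bf)=0$. The same holds for $fge_J$ with $g\in G_0^\circ$. By Lemma~\ref{lem:tau}, $T_bf=0$. By Lemma~\ref{lem:ghost} there is a non-zero $d\in\U_0$, independent of $f$, with $df=0$. Writing $f=\sum f_I'e_I$, we obtain $df_I'=0$ for all $I$.

Convolution with $d$ is a differential operator with analytic coefficients. Choose an analytic chart $V$ at the identity on which the level sets of the first coordinate are non-characteristic. Suppose that $f_I'\neq0$ has compact support in $V$. Then Holmgren's theorem~\cite[Theorem 8.6.5]{Ho} gives a contradiction at a point of the support where this coordinate is maximal. So $\mathcal R$ has no non-zero element supported in $V$.
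\end{proof}

\subsection*{The Degenerate Case}

We need a lemma on deformations of Clifford algebras.

\begin{lemma}\label{lem:idem}
Let $A=A_0\oplus A_1$ be a torsion-free, $\hbar$-adically complete superalgebra over $\CC[[\hbar]]$. Suppose that $A/\hbar A$ is the Clifford algebra of a possibly degenerate form of dimension $k$ over an algebraically closed field $\KK\supset\CC$. Then $0$ and $1$ are the only even central idempotents of $A[\hbar^{-1}]$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, $A[\hbar^{-1}]$ is a division ring.

Suppose first that the form is non-zero. Lift a vector of square one to $\theta\in A_1$. Multiplying by a binomial series in $\theta^2-1$, we may assume that $\theta^2=1$. The fixed algebra $A'$ of the involution $y\mapsto(-1)^{|y|}\theta y\theta$ is torsion-free and complete, and $A'/\hbar A'$ is the Clifford algebra of the orthogonal complement of the vector. Every even central idempotent lies in $A'[\hbar^{-1}]$, so we are done by induction.

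Now suppose that the form is zero. Lift the generators to $\theta_1,\dots,\theta_k\in A_1$, and lift $\KK$ to a complex subspace $C\subset A_0$. With ordered monomials $\theta_I$ we have
\[
A=\bigoplus\theta_IC[[\hbar]],\qquad A_0=C[[\hbar]]+A_1^2,\qquad A_1=\sum\theta_iA_0 .
\]
Here $A_1^j$ is the span of the products of $j$ odd elements, and $A_1^0=A_0$. Consider the condition
\begin{equation}\label{eq:s}
\theta_i\theta_l+\theta_l\theta_i\in\hbar^sA_0+\hbar A_1^2\qquad\text{for all }i,l,
\end{equation}
which holds for $s=1$. Assuming~\eqref{eq:s}, reordering products gives, for $j\geq2$,
\begin{equation}\label{eq:reorder}
A_1^j\subset\sum_{|I|=j}\theta_IA_0+\hbar^sA_1^{j-2}.
\end{equation}
A further term $\hbar A_1^j$ has been removed here by Nakayama's lemma, which applies because $A_1^j$ is a finitely generated right $A_0$-module.

If~\eqref{eq:s} holds for all $s$, then $A_1^{k+1}=0$, and the ideal $A_1+A_1^2$ is nilpotent. Every non-zero element of $C((\hbar))$ is a unit. So every even element of $A[\hbar^{-1}]$ is nilpotent or invertible, and the claim follows.

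Otherwise take $s$ maximal, adjoin $t=\hbar^{1/2}$, and consider the algebra
\[
A^\sharp=\sum_{j\geq0}t^{-sj}A_1^j[t].
\]
Put $\theta_I^\sharp=t^{-s|I|}\theta_I$ and $N=\bigoplus\theta_I^\sharp C[[t]]$. By~\eqref{eq:reorder}, $A^\sharp=\sum\theta_I^\sharp A_0[t]$, so $A^\sharp\subset t^{-sk}N$. Since $A_1^2\subset\hbar^sA^\sharp$, we also have $A^\sharp\subset N+\hbar A^\sharp$. Iterating gives $A^\sharp=N$. Hence $A^\sharp$ is $t$-adically complete, and the $\theta_I^\sharp$ form a basis of $A^\sharp/tA^\sharp$ over the image $A_0/(\hbar A_0+A_1^2)=\KK$ of $A_0$.

This field is central, because $[A_0,\theta_i]\subset\hbar A_1$. By~\eqref{eq:s} it contains the anticommutators of the $\theta_i^\sharp$, and by maximality of $s$ they are not all zero. So $A^\sharp/tA^\sharp$ is the Clifford algebra of a non-zero form of dimension $k$. Central idempotents of $A[\hbar^{-1}]$ remain central in $A^\sharp[t^{-1}]$, and the first case applies.
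\end{proof}

We embed $\U$ in such an algebra by means of Gutt's star product~\cite{Gu}. By the Campbell--Hausdorff formula,
\[
\omega(p)\omega(q)=\sum_j\omega(C_j(p,q))\qquad(p,q\in S(\g)),
\]
where $C_j$ is a bidifferential operator with polynomial coefficients, homogeneous of degree $-j$, and $C_0$ is the product. Let $\KK$ be an algebraic closure of the fraction field of $S(\g_{0,\CC})$. Differential operators extend to $\mathcal O=\KK\otimes\Lambda\g_1$, and an identity between multidifferential operators holds on $\mathcal O$ once it holds on polynomials. So $\sum\hbar^jC_j$ is an associative product on $\widehat\U=\mathcal O((\hbar))$. It has the following properties.
\begin{enumerate}[i)]
\item The map $\omega(p)\mapsto\hbar^{-\deg p}p$, for homogeneous $p$, embeds $\U$ in $\widehat\U$. Non-zero elements of $\U_0$ become invertible. By~\eqref{eq:torsion}, so do all non-zero-divisors of $\U$.
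\item For $X\in\g\subset\U$, the supercommutator $[X,\cdot\,]$ acts on each coefficient by the derivation of $\mathcal O$ which extends $\ad X$.
\item An even element which commutes with $\U$ is central in $\widehat\U$.
\end{enumerate}

\begin{proof}[Proof of c)$\Rightarrow$a)]
Suppose that $\U$ is semiprime. Its Goldie quotient ring $\mathfrak Q$ is semisimple and, by i), embeds in $\widehat\U$. By iii) and Lemma~\ref{lem:idem}, applied to $\mathcal O[[\hbar]]$, the only graded ideals of $\mathfrak Q$ are $0$ and $\mathfrak Q$. We construct a non-zero normal element by adapting the construction in~\cite{Go}, and show that it cannot be invertible if $D=0$.

Let $V=\U\otimes_{\U_0}\CC_{-\chi_1}$. The coefficient of $e_{\underline n}\otimes1$ is a $\g_0$-invariant functional $E_V$ on $V$. By~\eqref{eq:tri}, the matrix $E_V(e_Ie_J\otimes1)$ is invertible. So there is a unique $v\in V$ such that $u\mapsto E_V(uv)$ is the counit of $\U$. By the same non-degeneracy, $\g v=0$. The vector $v$ has parity $n$, and $E_V(v)=1$.

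The character $\chi=\chi_0-\chi_1$ extends to $\g$ as the supertrace of $\ad$. Hence
\[
X\bullet y=Xy-(-1)^{|X|(|y|+1)}yX+\chi(X)y
\]
defines an action of $\g$ on $\mathfrak Q$. The element $a=QP^{-1}$ has weight $-\chi_1$ for this action. So there is a $\g$-map $V\to\mathfrak Q$ with $1\otimes1\mapsto a$. Let $Z$ be the image of $v$.

For $\xi\in\g_1$, the operator $\xi\bullet$ is, to leading order in $\hbar$, multiplication by $2\xi/\hbar$. So if $a_0\in\KK$ is the leading coefficient of $a$, that of $Z$ is $2^na_0\xi_1\cdots\xi_n$. In particular, $Z\neq0$. The equations $X\bullet Z=0$ show that $uZ=Z\vartheta(u)$ for an automorphism $\vartheta$ of $\U$, which extends to $\mathfrak Q$. Thus $\mathfrak QZ=Z\mathfrak Q$ is a non-zero graded ideal, and $Z$ is invertible. The same equations give $(X\bullet y)Z^{-1}=[X,yZ^{-1}]$. We therefore obtain a linear map
\[
\phi\colon V\to\widehat\U,\qquad\phi(Xw)=[X,\phi(w)],\qquad\phi(v)=1 .
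\]

Now assume that $D=0$. Put $B_{ij}=[\xi_i,\xi_j]\in\KK$, and choose $k_i\in\KK$, not all zero, with $\sum_ik_iB_{ij}=0$ for all $j$. Consider $\xi=\sum k_i\otimes\xi_i$ in the Lie superalgebra $\KK\otimes\g$. Applying a coordinate derivation $\partial$ of $\KK$ to $\sum k_iB_{ij}k_j=0$ gives $\sum k_i(\partial B_{ij})k_j=0$. The $\partial B_{ij}$ are the structure constants, so $[\xi,\xi]=0$. By the Poincar\'e--Birkhoff--Witt theorem, $\KK\otimes V$ is free over $\KK[\xi]/(\xi^2)$. Since $\xi v=0$, it follows that
\[
v\in\xi(\KK\otimes V).
\]

For $w\in V$, write the coefficient of $\hbar^0$ in $\phi(w)$ as $\ell(w)+\sum_j\ell_j(w)\xi_j+\cdots$, with $\ell(w),\ell_j(w)\in\KK$. By ii), $\ell(\xi_iw)=\sum_jB_{ij}\ell_j(w)$. So the $\KK$-linear extension of $\ell$ vanishes on $\xi(\KK\otimes V)$. This contradicts $\ell(v)=1$, and Theorem~\ref{thm:3} is proved.
\end{proof}

\section{Nilpotent Supergroups}\label{sct:Nil}

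Let $\g$ be nilpotent and $G_0$ connected and simply connected, and put $\Sw(G)=\bigoplus e_I\Sw(G_0)$. If $D=0$, Theorem~\ref{thm:3} shows that the irreducible representations do not even separate $\D$. So we assume that $D\neq0$.

Choose a homogeneous basis $(X_j)$ of $\g$ such that $[\g,X_j]$ lies in the span of the earlier basis vectors. Let $x_1,\dots,x_m$ be its even members and $\xi_1,\dots,\xi_n$ its odd members. The $x_j$ normalize the Haar measure.

Let $\mathcal J$ be the set of those $j$ for which the $j$th row of $(\lambda([x_i,x_l]))$ is, for generic $\lambda$, not a combination of the earlier rows. Put $|\mathcal J|=2k$ and $r=m-2k$, and let $\Pf(\lambda)$ be the Pfaffian of the submatrix indexed by $\mathcal J$. Let
\[
\Omega=\{\lambda\in\g_0^*\mid\lambda(x_j)=0\text{ for }j\in\mathcal J\}.
\]
Its coordinates $\lambda_1,\dots,\lambda_r$ are the $\lambda(x_j)$ with $j\notin\mathcal J$, in increasing order. This is the usual cross-section to the generic orbits~\cite{CG}. Below, \emph{generic} $\lambda\in\Omega$ means that finitely many values of $\lambda_1$ are excluded, then finitely many values of $\lambda_2$ depending on $\lambda_1$, and so on.

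Let $Cl_n$ have odd generators $c_i$ with $c_ic_j+c_jc_i=\delta_{ij}$, and let $\mathcal K_k$ be the algebra of operators on $\Sw(\RR^k)$ with Schwartz kernels. On $\mathcal H=Cl_n\otimes\mathcal K_k$, let $\Str$ be the trace of the coefficient of $c_1\cdots c_n$.

\begin{proposition}\label{prop:Nil}
For generic $\lambda\in\Omega$ there are a continuous surjective homomorphism $\pi_\lambda\colon\Sw(G)\to\mathcal H$ and a non-zero square root $d(\lambda)$ of $i^nD(\lambda)$ for which the formula of Theorem~\ref{thm:4} holds. Each successive integrand agrees, outside a finite set, with a Schwartz function of the integration variable.
\end{proposition}
\begin{proof}
We use Kirillov's induction at the level of Schwartz algebras; compare Howe~\cite{Howe} in the even case. For the induction we add to the basis an even central element $z=X_0$, and consider only those $\lambda$ with $\lambda(z)=1$. We replace $\Sw(G)$ by the algebra $\Sw_z(G)$ whose coefficients satisfy $h(g\exp tz)=e^{-it}h(g)$ and are Schwartz modulo $\exp\RR z$. In this algebra $z$ acts as $i$. The proposition is the statement for $G\times\RR$.

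By Lemma~\ref{lem:tau} and unipotency of $\Ad$, the functional $\tau$ vanishes on supercommutators with elements of $\U$. There is nothing to prove if $\g=\RR z$. Otherwise put $y=X_1$. Then $[X,y]=\alpha(X)z$ for a linear form $\alpha$.

\emph{Case 1: $\alpha=0$.} Since $D\neq0$, the element $y$ is even, and $\lambda_1=\lambda(y)$. Let $G^s$ correspond to $\g/\RR(y-sz)$. The partial Fourier transform
\[
R_sh(g)=\int h(g\exp ty)e^{ist}\,\mathrm dt
\]
defines a surjective homomorphism $R_s\colon\Sw_z(G)\to\Sw_z(G^s)$, and
\[
\tau(f)=\frac1{2\pi}\int\tau(R_sf)\,\mathrm ds .
\]
For all but finitely many $s$, the supergroup $G^s$ has the same set $\mathcal J$ and non-zero determinant. We apply the inductive hypothesis to it.

If $\alpha\neq0$, let $x$ be the first basis vector with $b:=\alpha(x)\neq0$. It has the same parity as $y$. Subtracting multiples of $x$ from the later basis vectors, we may assume that all basis vectors except $x$ lie in the ideal $\h=\ker\alpha$. This changes neither $D$, $\mathcal J$ nor $\tau$. Let $H$ correspond to $\h$.

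\emph{Case 2: $x=y$.} Then $y$ is odd, it supercommutes with $\h$, and $y^2=ib/2$. So $\Sw_z(G)=Cl_1\otimes\Sw_z(H)$, with $y=\sqrt{ib}\,c_1$. We have $\tau(f_0+yf_1)=\pm\tau(f_1)$ for $f_0,f_1\in\Sw_z(H)$, and $D=bD_H$. We take $\pi_\lambda=\mathrm{id}\otimes\pi_\lambda^H$ and $d=\pm\sqrt{ib}\,d_H$.

In the remaining cases $y$ is central in $\h$. Let $G'$ correspond to $\h/\RR y$, and mark its data by primes.

\emph{Case 3: $x\neq y$ are odd.} Here $D=-b^2D'$. The element $x^2\in\g_0$ commutes with $x$ and $y$. Hence $\tilde x=x-(ib)^{-1}x^2y$ satisfies
\[
\tilde x^2=y^2=0,\qquad\tilde xy+y\tilde x=ib.
\]
So $\tilde x$ and $y$ generate a copy of $Cl_2$, in which $\tilde xy$ has top coefficient $\pm b$. It follows that $\Sw_z(G)=Cl_2\otimes\mathcal A$, where $\mathcal A$ is the supercommutant of $Cl_2$.

The supercommutant of $y$ is $\mathcal A\oplus y\mathcal A$. It also equals $\Sw_z(H)$, since $[y,f_0+xf_1]=ibf_1$ for $f_0,f_1\in\Sw_z(H)$. Therefore
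\[
\mathcal A\cong\Sw_z(H)/y\Sw_z(H)=\Sw_z(G').
\]
The functional $\tau$ vanishes on $[Cl_2,Cl_2]\otimes\mathcal A$, and $\tau(\tilde xya)=\tau(xya)=\pm\tau'(a)$ for $a\in\mathcal A$. We take $\pi_\lambda=\mathrm{id}\otimes\pi_\lambda'$ and $d=\pm bd'$.

\emph{Case 4: $x\neq y$ are even.} In $(\lambda([x_i,x_l]))$, the row and the column of $y$ have a single non-zero entry, at the position of $x$. So the indices of $x$ and $y$ lie in $\mathcal J$, and our change of basis affects neither $\Omega$ nor $\Pf$. Deleting these two rows and columns does not change which of the other rows depend on earlier ones. Both this dependence and $D$ are invariant under $G_0$, and $\exp\RR x$ moves every $\lambda$ into the hyperplane $\lambda(y)=0$. Hence $D'\neq0$, we may identify $\Omega$ with $\Omega'$, and on this space $D=D'$ and $|\Pf|=|b||\Pf'|$.

Write $f=\int f(s)\exp(sx)\,\mathrm ds$ with $f(s)\in\Sw_z(H)$, and let $\vartheta_s$ be conjugation by $\exp sx$. Using the maps $R_s$ of Case 1 for $H$, put
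\[
\kappa_f(s,t)=R_0\vartheta_{-s}f(s-t)\in\Sw_z(G').
\]
Since $(f\tilde f)(s)=\int f(u)\,\vartheta_u\tilde f(s-u)\,\mathrm du$, the map $f\mapsto\kappa_f$ turns convolution into composition of kernels.

Since $\vartheta_sy=y+sbz$, the map $R_0\vartheta_{-s}$ is $R_{-sb}$ followed by the isomorphism induced by $\vartheta_{-s}$. In exponential coordinates, this isomorphism and its inverse are composed of a unipotent linear substitution, a unipotent matrix on $\Lambda\g_1$, and a phase factor. The substitution, the matrix and the phase are polynomial in $s$ and the coordinates, so these operations preserve Schwartz functions. Hence $f\mapsto\kappa_f$ is an isomorphism onto $\mathcal K_1\widehat\otimes\,\Sw_z(G')$. Moreover,
\[
\int\tau'(\kappa_f(s,s))\,\mathrm ds=\int\tau(R_{-sb}f(0))\,\mathrm ds=\frac{2\pi}{|b|}\,\tau(f).
\]
We take $\pi_\lambda=\mathrm{id}\,\widehat\otimes\,\pi_\lambda'$ and $d=d'$. This completes the induction.
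\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Let $S$ be a simple graded $Cl_n$-module. Through $\pi_\lambda$, the space $S\otimes\Sw(\RR^k)$ is a simple graded $\Sw(G)$-module. It is the quotient of $\Sw(G)$ by a closed left ideal. Such an ideal is stable under $G_0$ and $\U$, as an approximate identity shows. So we obtain a representation of $G$, and it is irreducible because $\D$ is dense in $\Sw(G)$.

By~\eqref{eq:tri} there are $e^I\in\U$ with $E(e^Ie_J)=\delta_{IJ}$. Then $f_I(g)=\tau(e^Ifg^{-1})$. So the formula of Proposition~\ref{prop:Nil}, applied to $e^Ifg^{-1}$, recovers $f$ from the $\pi_\lambda(f)$.
\end{proof}

\begin{example}
The integral in Theorem~\ref{thm:4} has to be read as an iterated one. Let $\g$ have even basis $z,x$ and odd basis $p_1,p_2,q_1,q_2$, with
\[
[p_i,q_j]=\delta_{ij}z,\qquad[x,q_1]=p_2,\qquad[x,q_2]=-p_1.
\]
In $\pi_\lambda$, the element $x$ acts as $i\lambda_2-p_1p_2/(i\lambda_1)$. For $f=q_1q_2h$ the integrand is a non-zero multiple of $\lambda_1^{-1}\partial\widehat h/\partial\lambda_2$, which in general is not integrable on $\RR^2$.
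\end{example}

Lastly, we describe the range. Let $A=(A_\lambda)$ be a family in $\mathcal H$. For fixed $\lambda_1,\dots,\lambda_j$ and $\phi\in\Sw(G)$, let $\ell_j(\phi)$ be the iterated integral over the remaining variables of
\[
(2\pi)^{-k-r}\Str(\pi_\lambda(\phi)A_\lambda)\,|\Pf(\lambda)|/d(\lambda).
\]
We call $A$ \emph{tempered} if, for each $j$ and almost all $\lambda_1,\dots,\lambda_j$, this defines a continuous functional of $\phi$. Here and below, null sets are understood successively in each variable. We say that $A$ has \emph{components} $f_I$ if $\ell_0(he^I)=(hf_I)(1)$ for all $h\in\Sw(G_0)$.

\begin{theorem}\label{thm:Range}
The map $f\mapsto(\pi_\lambda(f))$ is a bijection from $\Sw(G)$ onto the tempered families with components in $\Sw(G_0)$, taken modulo null sets. The test functions supported in $K$ correspond to the families with components in $C_K^\infty(G_0)$.
\end{theorem}
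\begin{proof}
By Proposition~\ref{prop:Nil} and its proof, $(\pi_\lambda(f))$ is tempered with $\ell_0(\phi)=\tau(\phi f)$. So it has components $f_I$. The elements $he^I$ span $\Sw(G)$. It therefore remains to show that a tempered family with $\ell_0=0$ vanishes almost everywhere.

Suppose that $\ell_j=0$ for some $\lambda_1,\dots,\lambda_j$. All $\pi_\lambda$ with these first coordinates factor through the quotient algebra to which Case 1 is applied for the $(j+1)$st time. There $\exp ty$ is a central multiplier, and it acts in $\pi_\lambda$ as $e^{it\lambda_{j+1}}$. Hence
\[
\int e^{it\lambda_{j+1}}\ell_{j+1}(\phi)\,\mathrm d\lambda_{j+1}=0
\]
for all $t$ and $\phi$. Taking a countable dense set of $\phi$, we get $\ell_{j+1}=0$ for almost all $\lambda_{j+1}$. By induction $\ell_r=0$ almost everywhere. Since $\pi_\lambda$ is onto $\mathcal H$ and the form $\Str(AA')$ is non-degenerate, $A_\lambda=0$.
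\end{proof}

\begin{thebibliography}{99}
\bibitem{All} A. Alldridge, \emph{Fr\'echet globalisations of Harish-Chandra supermodules}, arXiv:1403.4055.
\bibitem{AHL} A. Alldridge, J. Hilgert, M. Laubinger, \emph{Harmonic analysis on Heisenberg--Clifford Lie supergroups}, arXiv:1102.4475.
\bibitem{AHW} A. Alldridge, J. Hilgert, T. Wurzbacher, \emph{Superorbits}, arXiv:1502.04375.
\bibitem{Bell} A. D. Bell, \emph{A criterion for primeness of enveloping algebras of Lie superalgebras}, J. Pure Appl. Algebra 69 (1990), 111--120.
\bibitem{BF} A. D. Bell, R. Farnsteiner, \emph{On the theory of Frobenius extensions and its application to Lie superalgebras}, Trans. Amer. Math. Soc. 335 (1993).
\bibitem{BM} A. D. Bell, I. M. Musson, \emph{Primitive factors of enveloping algebras of nilpotent Lie superalgebras}, J. London Math. Soc. 42 (1990).
\bibitem{Br} L. G. Brown, \emph{Lidskii's theorem in the type II case}, in: Geometric methods in operator algebras (Kyoto, 1983), Longman, 1986.
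\bibitem{CG} L. Corwin, F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.
\bibitem{De} P. Delorme, \emph{Sur le th\'eor\`eme de Paley--Wiener d'Arthur}, Ann. of Math. 162 (2005).
\bibitem{Di} J. Dixmier, \emph{Sur la repr\'esentation r\'eguli\`ere d'un groupe localement compact connexe}, Ann. Sci. \'Ecole Norm. Sup. 2 (1969).
\bibitem{DDV} J. Dixmier, M. Duflo, M. Vergne, \emph{Sur la repr\'esentation coadjointe d'une alg\`ebre de Lie}, Compositio Math. 29 (1974).
\bibitem{DM} J. Dixmier, P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978).
\bibitem{Go} M. Gorelik, \emph{On the ghost centre of Lie superalgebras}, arXiv:math/9910114.
\bibitem{GM} A. de Goursac, J.-P. Michel, \emph{Superunitary representations of Heisenberg supergroups}, arXiv:1601.07387.
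\bibitem{Gu} S. Gutt, \emph{An explicit $*$-product on the cotangent bundle of a Lie group}, Lett. Math. Phys. 7 (1983).
\bibitem{He} E. Herscovich, \emph{The Dixmier map for nilpotent super Lie algebras}, arXiv:1009.1124.
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{Howe} R. Howe, \emph{On a connection between nilpotent groups and oscillatory integrals associated to singularities}, Pacific J. Math. 73 (1977).
\bibitem{KK} E. Kirkman, J. Kuzmanovich, \emph{Minimal prime ideals in enveloping algebras of Lie superalgebras}, Proc. Amer. Math. Soc. 124 (1996).
\bibitem{Ri} J. R. Ringrose, \emph{Super-diagonal forms for compact linear operators}, Proc. London Math. Soc. 12 (1962).
\bibitem{Sa} H. Salmasian, \emph{Unitary representations of nilpotent super Lie groups}, Comm. Math. Phys. 297 (2010).
\bibitem{Tu} G. M. Tuynman, \emph{Decomposing super unitary representations using Berezin integration}, arXiv:2610.41829.
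\bibitem{WPW} M. C. Wilson, G. Pritchard, D. H. Wood, \emph{Bell's primeness criterion for $W(2n+1)$}, Experiment. Math. 6 (1997), 77--85.
\end{thebibliography}

\end{document}
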